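\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\ogp}{\overline{\gamma'}}

\title{Gaps accumulating at the gaps of the Markov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeffreys, Matheus and Moreira found infinitely many maximal gaps of the Markov spectrum $M$ converging to the left endpoint $\nu$ of Freiman's gap. We show that this is a general phenomenon. Gaps accumulate at every non-isolated endpoint $p$ of a gap of $M$ which is not quadratic and comes from a single sequence. No thickness hypothesis is needed, and at every scale there is a gap longer than $1/125$ of its distance to $p$. We also describe $M$ near $p$ to first order and count the gaps of a given relative size. At $\nu$ we determine the optimal relative size for both the Markov and the Lagrange spectrum: it is $0.54765\ldots$.
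\end{abstract}

\maketitle

\section{Introduction}

The Lagrange spectrum $L$ records the best constants of Diophantine approximation of irrational numbers, and the Markov spectrum $M$ records the minima of indefinite binary quadratic forms. We use Perron's description of these sets. For a bi-infinite sequence $\omega=(\omega_i)_{i\in\Z}$ of positive integers, put
\[\lambda_i(\omega)=[\omega_i;\omega_{i+1},\ldots]+[0;\omega_{i-1},\omega_{i-2},\ldots],\qquad m(\omega)=\sup_{i\in\Z}\lambda_i(\omega).\]
Then $M$ is the set of finite values of $m(\omega)$, and $L$ is the set of finite values of $\limsup_{i\to+\infty}\lambda_i(\omega)$. Both sets are closed and $L\subset M$. Every $t\in M$ is \emph{represented} by some $\omega$, meaning that $t=m(\omega)=\lambda_0(\omega)$. See \cite{CF,LMMR} for these facts. We write $\omega^t=(\omega_{-i})_{i\in\Z}$ for the transpose, mark position $0$ with an asterisk, and indicate periodic repetition by a bar.

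Hall \cite{Ha} proved that the spectra contain a half-line. Freiman \cite{Fr} showed that the largest one is $[\mu,\infty)$, where $\mu=4.52782956616\ldots\in\Q(\sqrt{462})$, and that it is preceded by the maximal gap $(\nu,\mu)$ of $M$, where
\begin{equation}\label{e:nu}
\nu=\lambda_0(\overline{323444}\,31313\,4^*\,313121133\,\overline{313121})=4.52782953841\ldots.
\end{equation}

Jeffreys, Matheus and Moreira \cite{JMM} proved that maximal gaps of $M$ accumulate at $\nu$. Their proof combines a renormalisation argument going back to \cite{Mo} with a numerical estimate of the thickness of two Cantor sets attached to \eqref{e:nu}. Erazo, Matheus and Moreira \cite{EMM} developed this into a criterion for sums of regular Cantor sets, again under a thickness hypothesis. They verified it at three points, namely $\nu$ and two gap endpoints near $4.5213$ and $4.0805$, and showed that the boundary of $M$ has positive Hausdorff dimension near each of them. On the other hand, Yamada \cite{Ya} proved that $L$ contains intervals below $\nu$. So gaps are not dense below Hall's ray, and it is natural to ask at which endpoints of gaps they accumulate.

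\subsection{New gaps near a general gap}

Let us call $p$ an \emph{edge} if it is an endpoint of a maximal gap of $M$ and is not isolated in $M$. It is a \emph{left edge} if the gap is $(p,p+\delta)$, in which case we put $\eps=-1$. It is a \emph{right edge} if the gap is $(p-\delta,p)$, in which case we put $\eps=1$. We study the set
\[E=\{\eps(t-p):t\in M\}\cap[0,\infty).\]
The \emph{relative size} of a maximal gap $(a,b)$ of $E$, and of the corresponding gap of $M$, is $(b-a)/b$.

An edge is \emph{simple} if it is represented by only one sequence $\theta$, up to transposition. For a right edge we also ask that every sequence with Markov value $p$ be a shift of $\theta$ or $\theta^t$. A number is \emph{quadratic} if it has degree at most two over $\Q$.

\begin{theorem}\label{t:1}
Let $p$ be a simple edge which is not quadratic. Then maximal gaps of $M$ accumulate at $p$. More precisely, there is $C>1$ such that, for every small $r>0$, the interval $\{t:r<\eps(t-p)<Cr\}$ contains a maximal gap of $M$ of relative size greater than $1/125$.
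\end{theorem}

We abbreviate the last conclusion by saying that such gaps occur \emph{at every scale}. The number $\nu$ satisfies the hypotheses (Lemma~\ref{l:simple}), so Theorem~\ref{t:1} contains the result of \cite{JMM}. The other endpoint $\mu$ of Freiman's gap is quadratic and has no gaps on its right, so the conclusion cannot hold at all edges. The theorem says that a gap can meet an interval of $M$ at a simple edge \emph{only} if that edge is quadratic.

\subsection{The shape of $M$ near an edge}

Let $N_\kappa(r)$ be the number of maximal gaps $(a,b)$ of $E$ with $r\le b\le1$ and relative size greater than $\kappa$.

\begin{theorem}\label{t:2}
Let $p$ be as in Theorem~\ref{t:1}.
\begin{itemize}
\item[(i)] There are $\rho,\rho'\in(0,1)$ with $\log\rho/\log\rho'\notin\Q$, and closed sets $X=\rho X$ and $Y=\rho'Y$ in $[0,\infty)$, such that, as $e\to0$,
\[\operatorname{dist}(e,X+Y)=o(e)\ \text{ for } e\in E,\qquad \operatorname{dist}(e,E)=o(e)\ \text{ for } e\in X+Y.\]
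\item[(ii)] For all but countably many $\kappa\in(0,1)$, the limit
\[c(\kappa)=\lim_{r\to0}\frac{N_\kappa(r)}{\log(1/r)}\]
exists and is finite. It is positive if $\kappa\le1/125$.
\end{itemize}
\end{theorem}

\subsection{The largest gaps near Freiman's gap}

At $\nu$ we obtain the best possible constant. Let $R=2.2438\ldots$ and $R'=149.59\ldots$ be the algebraic numbers defined in \eqref{e:R}, and put
\[\kappa_*=1-\frac1R-\frac1{R'}=0.54765\ldots.\]

\begin{theorem}\label{t:3}
The following statements hold for $M$, and also with $L$ in place of $M$. As $(\alpha,\beta)$ runs over the maximal gaps to the left of $\nu$,
\[\limsup_{\alpha\to\nu}\frac{\beta-\alpha}{\nu-\alpha}=\kappa_*.\]
For each $\kappa<\kappa_*$, gaps of relative size greater than $\kappa$ occur at every scale. If $0.541\le\kappa<\kappa_*$, then $c(\kappa)$ exists and
\[c(\kappa)=\frac{\log\big((1-\kappa)R-1\big)+\log\big((1-\kappa)R'-1\big)}{4\log(43+2\sqrt{462})\,\log(987+2\sqrt{243542})}.\]
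\end{theorem}

\subsection{The method and its limits}

The idea of aligning gaps of two Cantor sets by means of two independent contraction rates is taken from \cite{Mo,JMM}. Our main observation is that the thickness condition is automatic. Below Hall's ray every $\lambda_i(\omega)$ exceeds $m(\omega)/3$ (Lemma~\ref{l:third}). This forces each of $X$ and $Y$ to miss an interval $(a,b)$ with $b>2a$, whatever the forbidden words at level $p$ may be.

I have not been able to remove the simplicity hypothesis; see Remark~\ref{r:multiple}. Nor do I prove that the boundary of $M$ has positive dimension near a general edge, so the dimension statements of \cite{EMM} are not consequences of the theorems above.

Section~\ref{s:seq} describes the sequence representing an edge, and Section~\ref{s:ren} constructs $X$ and $Y$. The proofs of Theorems~\ref{t:1} and~\ref{t:2} are completed in Section~\ref{s:gaps}, and Theorem~\ref{t:3} is proved in Section~\ref{s:nu}.

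\section{The sequence representing an edge}\label{s:seq}

\subsection{Preliminaries}

Every edge satisfies $3\le p\le\mu<4.528$, so all our sequences have digits at most $4$. We write
\[x(\omega)=[0;\omega_1,\omega_2,\ldots],\qquad y(\omega)=[0;\omega_{-1},\omega_{-2},\ldots].\]
If two sequences agree on $[i-N,i+N]$, their values of $\lambda_i$ differ by at most $2^{2-N}$. We can then \emph{glue} them, following the first up to position $i$ and the second afterwards. Each $\lambda_j$ of the glued sequence is within $2^{2-N}$ of $\lambda_j$ of the first sequence if $j\le i$, and of the second if $j\ge i$.

\begin{lemma}\label{l:third}
If $m(\omega)<4.528$, then $x(\omega),y(\omega)<4/5$, and $\lambda_i(\omega)>29/19$ for all $i$.
\end{lemma}

\begin{proof}
The words $14$ and $41$ do not occur, because $4+\frac12+\frac15>4.528$. Hence every tail of $\omega$ has value less than $[0;1,4]=4/5$. The last claim is clear if $\omega_i\ge2$. If $\omega_i=1$, both neighbours are at most $3$, and so $\lambda_i(\omega)>1+2/(3+\frac45)=29/19$.
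\end{proof}

\subsection{Periodicity of the tails}

Until the end of Section~\ref{s:gaps}, $p$ is a simple non-quadratic edge represented by $\theta$, and $\delta$ is the length of the adjacent gap. Periodicity at endpoints of gaps is a classical theme (compare \cite{Di,Cu}). We prove the form of it that we need.

\begin{lemma}\label{l:periodic}
Both tails of $\theta$ are eventually periodic.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat the right tail. Fix a large $N$. There are arbitrarily large $i<j$, with $j-i$ even, such that the blocks of $\theta$ of radius $N$ centred at $i$ and $j$ coincide. Put $\gamma=\theta_{i+1}\ldots\theta_j$. Let $\theta^-$ be obtained from $\theta$ by deleting this copy of $\gamma$, and $\theta^+$ by doubling it. Both are gluings of shifts of $\theta$. Put
\[s=[0;\theta_{j+1},\ldots],\qquad g(v)=[0;\theta_{i+1},\ldots,\theta_j+v].\]
The numbers $x(\theta^-),x(\theta),x(\theta^+)$ are the images of $s,g(s),g^2(s)$ under a strictly monotone map, and $g$ is increasing. So either $g(s)=s$, which is the desired periodicity, or $x(\theta)$ lies strictly between $x(\theta^-)$ and $x(\theta^+)$. We rule out the second alternative.

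If $p$ is a left edge, then $m(\theta^\pm)\le p+2^{2-N}<p+\delta$. Hence $m(\theta^\pm)\le p$, and both $x(\theta^\pm)$ are at most $x(\theta)$.

Let $p$ be a right edge. The sequence $\theta$ is not periodic, since $p$ is not quadratic. Let $K$ be the closure of the set of shifts of $\theta$ and $\theta^t$. Every element of the open subset $V=\{\lambda_0>p-\delta\}$ of $K$ has Markov value $p$, so it is one of these shifts. Being countable, $V$ has an isolated point. By invariance, all shifts of $\theta$ and $\theta^t$ are isolated in $K$. If $\lambda_k(\theta)\ge p-\delta/2$ for infinitely many $k$, the corresponding shifts would be distinct and would accumulate in $V$, which is impossible.

Thus there is $\eta>0$ such that each $\lambda_k(\theta)$ equals $p$ or is at most $p-\eta$. If $\lambda_d(\theta)=p$ with $d\ne0$, then simplicity and aperiodicity give $\theta_{d+k}=\theta_{-k}$ for all $k$, and there is at most one such $d$.

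Suppose that there is no such $d$. For large $N$, we have $\lambda_k(\theta^\pm)<p$ for $k\neq0$, uniformly in $k$, and $\lambda_0(\theta^\pm)>p-\delta$. The gap forces $\lambda_0(\theta^\pm)\ge p$, so both $x(\theta^\pm)$ are at least $x(\theta)$.

If $d$ exists, the two tails eventually coincide, and we may assume $d>0$. Make the deletion or the doubling on both sides, preserving the symmetry. The two critical positions then have the common value
\[\theta_d+v+[0;\theta_{d-1},\ldots,\theta_0+v],\]
where $v$ is the value of the tail after position $d$. This is strictly increasing in $v$. As before, it is at least $p$ for both modifications, and the same conclusion follows.
\end{proof}

We may therefore write
\[\theta_1\theta_2\ldots=u\og,\qquad \theta_{-1}\theta_{-2}\ldots=u'\ogp,\]
with $\gamma$ and $\gamma'$ of even length. Since $p$ is not quadratic, $x(\theta)$ and $y(\theta)$ generate distinct quadratic fields. Reversing a period does not change its field, so no non-trivial shift of $\theta$ equals $\theta$ or $\theta^t$. Simplicity now gives $\lambda_i(\theta)<p$ for $i\ne0$. It also shows that the periodic sequences with periods $\gamma$ and $\gamma'$ have Markov values less than $p$. Hence
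\begin{equation}\label{e:strict}
\sup_{i\ne0}\lambda_i(\theta)<p.
\end{equation}

\section{Renormalisation at an edge}\label{s:ren}

\subsection{The sets $X$ and $Y$}

Let $F$ and $g$ be the M\"obius maps which prefix $u$ and $\gamma$, respectively, to a continued fraction $[0;\ldots]$. The fixed points of $g$ are $\xi=[0;\og]$ and its Galois conjugate $\xi^*<0$. Put
\[\rho=g'(\xi)\in(0,1),\qquad h(s)=\frac{s-\xi}{s-\xi^*}.\]
Then $h\circ g=\rho h$. Hence there is $A\ne0$ such that, uniformly for $s\in[0,1]$,
\begin{equation}\label{e:lin}
F(g^n(s))-x(\theta)=A\rho^nh(s)\,(1+O(\rho^n)).
\end{equation}

Let $Z$ be the set of one-sided sequences $z$ for which the bi-infinite sequence $\og z=\ldots\gamma\gamma z$ satisfies
\[m(\og z)\le p\qquad\text{and}\qquad\limsup_{i\to+\infty}\lambda_i(\og z)<p.\]
Note that $\og\in Z$, and that $z\in Z$ if and only if $\gamma z\in Z$. We define $X$ as the closure of
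\[\{\eps A\rho^nh([0;z]):n\in\Z,\ z\in Z\}.\]
Replacing $\theta$ by $\theta^t$ defines $\rho'$, $Z'$ and $Y$.

For $k\ge1$ the number $\rho^k$ is irrational, since its conjugate is $\rho^{-k}$. As $\rho$ and $\rho'$ lie in distinct quadratic fields, $\log\rho/\log\rho'\notin\Q$.

Call $z\in Z$ \emph{regular} if $m(\og z)<p$, and \emph{exceptional} otherwise. Let $\omega(n,z)$ be obtained from $\theta$ by replacing its right tail with $u\gamma^nz$.

\begin{lemma}\label{l:one}
Let $z\in Z$. If $z$ is exceptional, then $\og z$ is a shift of $\theta^t$. In all cases, $m(\omega(n,z))=\lambda_0(\omega(n,z))$ for large $n$. Moreover, $X,Y\subset[0,\infty)$.
\end{lemma}

\begin{proof}
The sequence $\omega=\omega(n,z)$ is a gluing of $\theta$ and $\og z$ along $\gamma^n$. If $z$ is regular, \eqref{e:strict} shows that $m(\omega)=\lambda_0(\omega)$ for large $n$.

If $z$ is exceptional, the value $m(\og z)=p$ is attained, so $\og z$ is a shift of $\theta$ or $\theta^t$. The field of its left tail excludes $\theta$. Let $d$ be the position in $\omega$ of the centre of this copy of $\theta^t$. Then $d=n|\gamma|+O(1)$, and for large $n$ we have $\omega_i=\theta_i=\omega_{d-i}$ whenever $i\le d/2$. Thus $\lambda_d(\omega)=\lambda_0(\omega)$. By \eqref{e:strict}, all other positions have values bounded away from $p$. This proves the second claim.

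The numbers $\lambda_0(\omega(n,z))$ therefore belong to $M$ and tend to $p$, so eventually $\eps(\lambda_0(\omega(n,z))-p)\ge0$. By \eqref{e:lin}, $\eps Ah([0;z])\ge0$. The same argument applies to $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:2} (i)}

Since our digits are bounded, $|h([0;z])|$ is bounded away from zero over the sequences $z$ that do not begin with $\gamma$.

\smallskip
\emph{Points of $E$ are close to $X+Y$.} Let $t_k\in M\setminus\{p\}$ tend to $p$, and let $\omega^k$ represent $t_k$. Every limit point of $(\omega^k)$ represents $p$, so after transpositions $\omega^k\to\theta$. If the right tail of $\omega^k$ differs from that of $\theta$, write it as $u\gamma^{n_k}z^k$, where $z^k$ does not begin with $\gamma$ and $n_k\to\infty$.

If $p$ is a left edge, gluing gives $m(\og z^k)\le p+o(1)$, and hence $m(\og z^k)\le p$ for large $k$. The upper limit of $\lambda_i(\og z^k)$ is at most $t_k<p$. So $z^k\in Z$.

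If $p$ is a right edge, every limit point $z$ of $(z^k)$ satisfies $m(\og z)\le p$. In the case of equality, $\og z$ is a shift of $\theta$ or $\theta^t$. So $z\in Z$, by \eqref{e:strict}.

In both cases \eqref{e:lin} gives $\eps(x(\omega^k)-x(\theta))=w_k(1+o(1))$ with $w_k\in X$. Likewise, $\eps(y(\omega^k)-y(\theta))=w_k'(1+o(1))$ with $w_k'\in Y$. As $w_k,w_k'\ge0$, we obtain
\[\eps(t_k-p)=(w_k+w_k')(1+o(1)).\]

\smallskip
\emph{Points of $X+Y$ are close to $E$.} We first claim that if $p$ is a left edge and $Y\ne\{0\}$, then the regular elements are dense in $Z$. An exceptional $z$ ends with $\ogp$. Choose $z'\in Z'\setminus\{\ogp\}$, and let $z_j$ be obtained from $z$ by replacing this ending with $(\gamma')^jz'$. Gluing gives $m(\og z_j)\le p+o(1)$, so $z_j\in Z$ for large $j$. At the position where $\og z$ takes the value $p$, the value of $\og z_j$ tends to $p$. So if $\og z_j$ were a shift of $\theta^t$, then by \eqref{e:strict} it would be the same shift as $\og z$. But $z_j\ne z$. Thus $z_j$ is regular, and the claim follows. The symmetric claim holds for $Z'$.

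Now fix $\eta>0$. There is a finite subset of $Z$ such that each non-zero point of $X$ equals, up to a factor in $(1-\eta,1+\eta)$, a number
\[w=\eps A\rho^nh([0;z])\]
with $z$ in this subset. Here $n\to\infty$ as the point tends to $0$. The point $0$ itself is given by $z=\og$. Approximate the points of $Y$ in the same way by numbers $w'$, associated with $z'\in Z'$ and $n'$. If $p$ is a left edge and neither $X$ nor $Y$ is $\{0\}$, we take all these $z$ and $z'$ to be regular.

Let $\omega$ have central digit $\theta_0$ and tails $u\gamma^nz$ and $u'(\gamma')^{n'}z'$. By \eqref{e:lin},
\[\lambda_0(\omega)=p+\eps(w+w')+o(w+w').\]
Every other position has value bounded away from $p$, except for one position $d$ if $z$ is exceptional and one position $-d'$ if $z'$ is exceptional. Passing from $\omega(n,z)$ to $\omega$ changes $y$ by $O(w')$. Since $d\to\infty$, it changes $\lambda_d$ by $o(w')$. The proof of Lemma~\ref{l:one} therefore gives
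\[\lambda_d(\omega)=p+\eps w+o(w+w'),\qquad\lambda_{-d'}(\omega)=p+\eps w'+o(w+w').\]
It follows that
\[m(\omega)=p+\eps(w+w')+o(w+w')\]
if $\eps=1$, or if $z$ and $z'$ are regular, or if one of $X$ and $Y$ is $\{0\}$. These cases cover all our choices. As $\eta$ is arbitrary, the proof is complete. \qed

\section{Gaps near an edge}\label{s:gaps}

\subsection{A universal thickness bound}

\begin{proposition}\label{p:thick}
Each of $X$ and $Y$ misses an interval $(0.663\,U,\,1.337\,U)$, for some $U>0$ depending on the set.
\end{proposition}

\begin{proof}
The numbers $0$ and $1/\gamma_1$, where $\gamma_1$ is the first digit of $\gamma$, lie on opposite sides of $\xi$. Let $s$ be the one for which $U=\eps Ah(s)$ is positive. Then $P_n/Q_n=F(g^n(s))$ is a convergent of $x(\theta)$. Recall that the $k$-th convergent $P/Q$ of $x(\omega)$ satisfies
\begin{equation}\label{e:perron}
\frac1{Q^2|x(\omega)-P/Q|}=[\omega_{k+1};\omega_{k+2},\ldots]+[0;\omega_k,\ldots,\omega_1]=\lambda_{k+1}(\omega)+O(2^{-k}).
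\end{equation}
Apply this to $\theta$. By \eqref{e:lin} and Lemma~\ref{l:third},
\begin{equation}\label{e:Q}
\frac1{Q_n^2}\ge\Big(\frac{29}{19}-o(1)\Big)U\rho^n.
\end{equation}

Let $w=\eps A\rho^jh([0;z])$ with $z\in Z$ and $j\in\Z$. Put $\omega=\omega(n+j,z)$, so that $m(\omega)=p+o(1)$ as $n\to\infty$. We claim that
\[\Big|x(\omega)-\frac{P_n}{Q_n}\Big|\ge\frac1{(p+o(1))Q_n^2}.\]
If $P_n/Q_n$ is a convergent of $x(\omega)$, this follows from \eqref{e:perron}. Otherwise, Legendre's theorem gives the stronger lower bound $1/(2Q_n^2)$.

By \eqref{e:lin}, the left-hand side equals $(|w-U|+o(1))\rho^n$. Using \eqref{e:Q} and letting $n\to\infty$, we get
\[|w-U|\ge\frac{29}{19p}\,U>\frac{29}{19\cdot4.528}\,U>0.337\,U.\]
Such points $w$ are dense in $X$. The proof for $Y$ is the same.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:1}}

Put $\ell=-\log\rho$ and $\ell'=-\log\rho'$. For $(\sigma,\sigma')$ in the torus $\mathbb T=(\R/\ell\Z)\times(\R/\ell'\Z)$, let
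\[E(\sigma,\sigma')=e^\sigma X+e^{\sigma'}Y.\]
Let $\mathcal C$ be the compact metrisable space of closed subsets of $[0,\infty)$ containing $0$, with the topology of local Hausdorff convergence. The map $(\sigma,\sigma')\mapsto E(\sigma,\sigma')\in\mathcal C$ is continuous. By Theorem~\ref{t:2} (i),
\begin{equation}\label{e:close}
\operatorname{dist}_{\mathcal C}\big(e^\sigma E,\,E(\sigma,\sigma)\big)\to0\qquad\text{as }\sigma\to+\infty.
\end{equation}
Since $\ell/\ell'$ is irrational, the flow in direction $(1,1)$ on $\mathbb T$ is minimal and uniquely ergodic.

\begin{lemma}\label{l:align}
Suppose that $X$ misses $(b/T,b)$ and $Y$ misses $(b'/T',b')$, where $b,b'>0$ and $T,T'>1$. If $0<\kappa<1-1/T-1/T'$, then maximal gaps of $M$ of relative size greater than $\kappa$ occur at every scale.
\end{lemma}

\begin{proof}
The set $X/b+Y/b'$ misses $(1/T+1/T',1)$. Indeed, if a sum is less than $1$, then its two terms are at most $1/T$ and $1/T'$. Choose a compact subinterval $J$ of $(1/T+1/T',1)$ of relative size greater than $\kappa$. By \eqref{e:close}, there is a non-empty open set $W\subset\mathbb T$ such that $E$ misses $e^{-\sigma}J$ for all large $\sigma$ with $(\sigma,\sigma)\in W$. By minimality, these $\sigma$ meet every sufficiently distant interval of some fixed length.

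Since $p$ is not isolated, $X+Y$ contains a geometric progression tending to $0$. Hence the ratio of the endpoints of the maximal gap of $E$ containing $e^{-\sigma}J$ is bounded. The lemma follows.
\end{proof}

By Proposition~\ref{p:thick}, we can take $T=T'=1337/663$. Then
\[1-\frac1T-\frac1{T'}=\frac{11}{1337}>\frac1{125},\]
and Theorem~\ref{t:1} is proved. \qed

\subsection{Proof of Theorem~\ref{t:2} (ii)}

Fix $\varphi\in C_c(\R)$ with $\varphi\ge0$ and $\int\varphi=1$. For $\psi\in C_c((0,1])$ and $B\in\mathcal C$, put
\[\Phi_\psi(B)=\sum_{(a,b)}\varphi(\log b)\,\psi(1-a/b),\]
where the sum runs over the bounded maximal gaps of $B$. The gaps that contribute lie in a fixed compact set and have lengths bounded below. Their endpoints vary continuously with $B$, so $\Phi_\psi$ is continuous on $\mathcal C$. By \eqref{e:close} and unique ergodicity, the gaps of $E$ satisfy
\begin{align*}
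\frac1\tau\sum_{e^{-\tau}\le b\le1}\psi(1-a/b)&=\frac1\tau\int_0^\tau\Phi_\psi(e^\sigma E)\,d\sigma+O(1/\tau)\\
&\longrightarrow\frac1{\ell\ell'}\int_{\mathbb T}\Phi_\psi(E(\sigma,\sigma'))\,d\sigma\,d\sigma'
\end{align*}
as $\tau\to\infty$. The limit is a positive linear functional of $\psi$, that is, a Radon measure on $(0,1]$. If $\kappa$ is not an atom of this measure, then $c(\kappa)$ exists and equals the measure of $(\kappa,1]$. Positivity for $\kappa\le1/125$ follows from Theorem~\ref{t:1}. \qed

\begin{remark}\label{r:multiple}
For a left edge, the proof of Lemma~\ref{l:periodic} does not use simplicity. So if two sequences represent the same non-quadratic left edge, then by linear independence of square roots their values of $x$ differ by a rational number, as do their values of $y$, possibly after a transposition. I do not know how to exclude this coincidence, and the argument above does not prevent a second sumset from covering the gaps of the first.
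\end{remark}

\section{The largest gaps near Freiman's gap}\label{s:nu}

From now on $p=\nu$, the sequence $\theta$ is the one in \eqref{e:nu}, $\gamma=313121$ and $\gamma'=444323$. The matrices of these periods have traces $86$ and $1974$, so
\[\ell=2\log(43+2\sqrt{462}),\qquad\ell'=2\log(987+2\sqrt{243542}).\]
For a one-sided sequence $z$ we write $\zeta(z)=[z_1;z_2,\ldots]$.

\subsection{Preliminaries}

The following restrictions go back to Freiman (compare \cite[Section 3]{JMM}).

\begin{lemma}\label{l:forbid}
Let $m(\omega)\le\nu$. Then $\omega$ contains none of the words
\[14,\quad24,\quad334,\quad434,\quad2343,\quad123444,\quad223444,\quad a31313\ \ (a\le3),\]
nor their transposes. Moreover, if $\omega_i,\omega_{i+1}\le3$, then $[\omega_{i+1};\omega_{i+2},\ldots]\le\zeta(\og)$.
\end{lemma}

\begin{proof}
The words $14$ and $24$ give a value greater than $4+\frac13+\frac15>\nu$. Hence all tails have values in $(\frac3{13},\frac45)$. The remaining words then give values greater than
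\[\begin{array}{ll}
4+\frac3{10}+\frac3{13}\quad(334,\ 434),&\quad4+\frac27+\frac14\quad(2343),\\[3pt]
4+\frac{33}{113}+\frac{55}{233}\quad(123444,\ 223444),&\quad3+\frac{62}{81}+\frac{42}{55}\quad(a31313).
\end{array}\]
All four numbers exceed $4.528$. The last claim follows by comparing digits one at a time, using the absence of $14$ and $a31313$.
\end{proof}

\begin{lemma}\label{l:simple}
The number $\nu$ is a simple left edge and is not quadratic.
\end{lemma}

\begin{proof}
The two tails generate $\Q(\sqrt{462})$ and $\Q(\sqrt{243542})$, so $\nu$ is not quadratic. By \cite{JMM} it is not isolated in $M$. By \cite[Lemma 4.1]{JMM}, every sequence $\omega$ representing a number in $(4.5278295,\nu]$ has, up to transposition, the form
\[\ldots4431313\,4^*\,313121133\ldots.\]
Since $334$ is forbidden, the last claim of Lemma~\ref{l:forbid} gives $x(\omega)\le x(\theta)$.

Now read the other tail outwards. After $3131344$, a larger value requires alternately larger and smaller digits. The next digit is at most $4$. After $444$ comes at least $3$; after $4443$, at most $2$; after $44432$, at least $3$; then at most $4$; and after $234$ comes $4$. These restrictions repeat, so $y(\omega)\le y(\theta)$. If $\omega$ represents $\nu$, both inequalities are equalities and $\omega=\theta$.
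\end{proof}

\subsection{The largest gaps of $X$ and $Y$}

The \emph{ratio} of a gap $(a,b)$ is $b/a$. To compute ratios in $X$, fix a prefix $v$ of $\og$. Let $\zeta_0$ be the value of $\zeta$ on the remainder of $\og$. Let $s=[0;\ldots]$ be given by the digits of $\ldots\gamma\gamma v$, read backwards. Then $h([0;vz])$ is a M\"obius function of $\zeta(z)$, with a zero at $\zeta_0$ and a pole at its conjugate $-s$. So the point of $X$ given by $vz\in Z$ equals
\[D_v(z)=\frac{\zeta_0-\zeta(z)}{\zeta(z)+s},\]
up to a factor independent of $z$. Define $D'_v$ in the same way from $\gamma'$, and put
\begin{equation}\label{e:R}
R=\frac{D_{3131}(11\og)}{D_{3131}(2\og)},\qquad R'=\frac{D'_{\varnothing}(\og)}{D'_{\varnothing}(44322\og)}.
\end{equation}

The following table gives rounded values of $D_v$ in its first three rows and of $D_v'$ in its last three.

{\small
\[\begin{array}{l|c|c|lll}
v&s&\zeta_0&\multicolumn{3}{l}{z:\ \text{value}}\\\hline
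\varnothing&0.736230&3.788862&21\og:\ 0.28284&3\og:\ 0.13123&32\og:\ 0.08309\\
&&&3\overline1:\ 0.03923&312\og:\ 0.02150&3121\og:\ 0.01177\\\hline
31&0.788862&3.736230&21\og:\ 0.26398&3443\overline1:\ 0.12423&32\og:\ 0.06962\\
&&&311\og:\ 0.04093&3111\og:\ 0.02133&\\\hline
3131&0.791182&2.791182&11\og:\ 0.387242&2\og:\ 0.172580&22\og:\ 0.10810\\
&&&2\overline1:\ 0.05079&212\og:\ 0.02800&2121\og:\ 0.01558\\\hline\hline
\varnothing&0.291283&4.236237&\og:\ 0.109647&\multicolumn{2}{l}{44322\og:\ 0.00073294}\\\hline
44&0.236237&4.291283&322\og:\ 0.24185&43\overline1:\ 0.003300&\\\hline
4443&0.309018&2.309018&\overline1:\ 0.35857&2\og:\ 0.01752&23\og:\ 0.001009
\end{array}\]
}

In each half of the table, the last sequence $vz$ of a row is the first sequence of the next row. The last sequence of the third row is the first sequence of the first row, preceded by one period. Thus each half runs through a whole fundamental domain for multiplication by $\rho$, respectively $\rho'$.

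Let $X^\circ\subset X$ and $Y^\circ\subset Y$ be defined like $X$ and $Y$, using only the regular sequences that end with $\overline1$.

\begin{lemma}\label{l:points}
All points in the table belong to $X^\circ$, respectively $Y^\circ$.
\end{lemma}

\begin{proof}
Consider the bi-infinite sequences $\og vz$ and $\ogp vz$ given by the table. They contain none of $14$, $41$ and $31313$. Hence a digit $3$ between two digits $1$ has value less than $3+\frac{14}{19}+\frac{15}{19}<4.5264$. Every other digit not exceeding $3$ has value less than $4.5$.

It remains to evaluate the digits $4$. In a block $444$, all values are less than $4.5276$; the largest value on the periodic sequence itself is $4+0.291283\ldots+0.236237\ldots$. The two digits $4$ in $\og\,313443\overline1$ have values $4.497\ldots$ and $4.510\ldots$. The last two digits $4$ in $\ogp\,44322\og$ have values $4.5242\ldots$ and $4.5263\ldots$.

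So all these sequences have Markov value less than $\nu$. This remains true when a final $\og$ is replaced by $\gamma^j\overline1$ with $j$ large, and the lemma follows by letting $j\to\infty$.
\end{proof}

\begin{lemma}\label{l:largest}
Up to multiplication by powers of $\rho$, the sets $X$ and $X^\circ$ have one common gap of ratio $R$, and all their other gaps have ratio less than $2.2$. Up to multiplication by powers of $\rho'$, the sets $Y$ and $Y^\circ$ have one common gap of ratio $R'$, and all their other gaps have ratio less than $74$.
\end{lemma}

\begin{proof}
Apart from the two pairs in \eqref{e:R}, consecutive entries in a row have ratio less than $2.2$ in the first half of the table, and less than $74$ in the second. By Lemma~\ref{l:points}, it suffices to show that the two pairs in \eqref{e:R} bound gaps of $X$ and $Y$.

Let $m(\og\,3131z)\le\nu$. By Lemma~\ref{l:forbid}, $\zeta(z)\le\zeta(11\og)$ if $z_1=1$, and $\zeta(z)\ge\zeta(2\og)$ if $z_1\ge2$. This gives the gap of $X$.

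Let $m(\ogp z)\le\nu$. If $z_1\le3$, then $\zeta(z)\le\zeta(\og)$ by Lemma~\ref{l:forbid}. Suppose that $z_1=4$ and $\zeta(z)<\zeta(44322\og)$. By the same lemma, $z$ must begin with $44321$. The value at $z_2$ is then greater than
\[4+[0;4,\overline{323444}]+[0;3,2,1,1,4]=4+0.23303\ldots+\tfrac{23}{78}>4.5279>\nu,\]
a contradiction. This gives the gap of $Y$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:3}}

If both tails of a sequence end with $\overline1$, then its Markov value belongs to $L$: concatenate longer and longer central blocks. So the second half of the proof of Theorem~\ref{t:2} (i) shows that the points of $X^\circ+Y^\circ$ near $0$ are approximated by $\nu-L$ with relative error $o(1)$. Thus, for $S=L$ or $S=M$, we have
\begin{equation}\label{e:sandwich}
X^\circ+Y^\circ\ \subset\ (\nu-S)\cap[0,\infty)\ \subset\ X+Y
\end{equation}
near $0$, up to relative errors $o(1)$.

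Let $(e,f)$ be a maximal gap of $X+Y$ with $f>2e$. Since $0\in X\cap Y$, it lies in a gap $(a,b)$ of $X$ and in a gap $(a',b')$ of $Y$. We have $a+a'\le2e<f$, and so $a+a'\le e$. On the other hand, $X+Y$ misses $(a+a',\min\{b,b'\})$. Therefore
\begin{equation}\label{e:form}
(e,f)=(a+a',\min\{b,b'\}),\qquad 1-\frac ef\le1-\frac ab-\frac{a'}{b'}.
\end{equation}
Conversely, every non-empty interval of this form is a maximal gap. The same statements hold for $X^\circ+Y^\circ$.

By Lemma~\ref{l:largest}, the gaps of $X^\circ+Y^\circ$ have relative size at most $\kappa_*$. By \eqref{e:sandwich}, the upper limit in Theorem~\ref{t:3} is at most $\kappa_*$. Lemma~\ref{l:align}, with $T=R$ and $T'=R'$, gives gaps of $M$ of relative size greater than any $\kappa<\kappa_*$ at every scale. They lie in gaps of $L$, whose relative sizes we have just bounded. This proves the first two assertions for both spectra.

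Finally, let $0.541\le\kappa<\kappa_*$ and put $k=1-\kappa$. We have
\[1-\frac1R-\frac1{74}<0.541,\qquad1-\frac1{2.2}-\frac1{R'}<0.541.\]
So the gaps of relative size greater than $\kappa$ are the same for $X+Y$ and $X^\circ+Y^\circ$. They are the intervals \eqref{e:form} with
\[b=Ra=b_0\rho^n,\qquad b'=R'a'=b_0'(\rho')^{n'},\qquad\frac bR+\frac{b'}{R'}<k\min\{b,b'\},\]
where $b_0,b_0'$ are fixed and $n,n'\in\Z$. The last inequality is equivalent to
\[\frac1{kR'-1}<\frac R{R'}\cdot\frac{b'}b<kR-1.\]
It confines $n\ell-n'\ell'$ to an interval of length
\[\Lambda=\log(kR-1)+\log(kR'-1).\]
As $\ell/\ell'$ is irrational, equidistribution shows that the number of such pairs with $r\le\min\{b,b'\}\le1$ is asymptotic to $\Lambda\log(1/r)/(\ell\ell')$. The same count is valid for all $\kappa$ near the given one, and $\Lambda$ is continuous in $\kappa$. Hence the errors in \eqref{e:sandwich} do not affect it, and $c(\kappa)=\Lambda/(\ell\ell')$ for both spectra. \qed

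\end{document}
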